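# An elementary proof of the sharp Paneitz–Sobolev inequality on the three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Yang–Zhu inequality for the Paneitz operator on $S^3$. A Möbius transformation removes the spherical harmonics of degree one. The inequality then follows from Cauchy–Schwarz, a telescoping series and a polynomial identity. The same computation gives the cases of equality and an explicit stability constant.

## 1. Introduction

Let $S^3\subset\mathbb R^4$ be the unit sphere, with volume measure $\mu$. Its Paneitz operator is $P=\Delta^2+\frac12\Delta-\frac{15}{16}$. Functions in $H^2(S^3)$ are continuous, and positivity is meant pointwise.

**Theorem 1** (Yang–Zhu [YZ]). *For every positive $u\in H^2(S^3)$,*

$$
\|u^{-1}\|_{L^6(\mu)}^2\int_{S^3}\Big[(\Delta u)^2-\frac12|\nabla u|^2-\frac{15}{16}u^2\Big]d\mu\ \ge\ -\frac{15}{16}\,|S^3|^{4/3}. \tag{1}
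$$

*Equality holds if and only if $u(x)=c\,(1-\zeta\cdot x)^{1/2}$ with $c>0$, $\zeta\in\mathbb R^4$ and $|\zeta|<1$.*

From now on, all integrals and norms are taken with respect to the probability measure $\mu/|S^3|$. Put

$$
\bar u=\int u,\qquad
\mathcal E(u)=\frac{16}{15}\int\Big[(\Delta u)^2-\frac12|\nabla u|^2-\frac{15}{16}u^2\Big],\qquad
N(u)=\Big(\int u^{-6}\Big)^{-1/3}.
$$

The left side of (1) equals $\frac{15}{16}|S^3|^{4/3}\,\mathcal E(u)/N(u)$. So (1) says that

$$
\mathcal E(u)+N(u)\ge0 .
$$

### Earlier proofs

The proofs known to us follow four routes.

1. Yang and Zhu [YZ] use symmetrization.

2. Hang and Yang [HY1], Hang [H], and Frank, König and Tang [FKT] show that a minimizer exists, which requires overcoming the noncompactness of the Möbius group. They identify it by a classification theorem for the Euler–Lagrange equation, such as that of Li [L]. The papers [H, FKT] also treat other dimensions and orders.

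3. Hang and Yang [HY2] minimize the functional associated with $P+\varepsilon$. They show that minimizers are radial, using the equality case of a Riesz-type rearrangement inequality, and then apply a Kazdan–Warner identity. The Liouville theorem they conjectured was proved by Zhang [Z] (see also Hyder and Ngô [HN]). It gives another way to finish this argument.

4. Gong, Yang and Zhang [GYZ] deduce (1) by a short duality argument from the sharp reversed Hardy–Littlewood–Sobolev inequality of Dou and Zhu [DZ]. This moves the difficulty to the dual inequality, which [DZ] proves through existence and classification of extremals.

### What is new

Call $v$ *balanced* if $\int x_i\,v=0$ for $i=1,\dots,4$. Our contribution is the following estimate and its direct proof.

**Proposition 2.** *If $v\in H^2(S^3)$ is positive and balanced, then*

$$
\mathcal E(v)+N(v)\ \ge\ \frac17\,\mathcal E(v-\bar v)\ \ge\ 9\int(v-\bar v)^2 .
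$$

Every positive $u$ can be balanced by a Möbius transformation, so Theorem 1 follows. The proof needs no existence theorem for extremals, rearrangement, Green's function, regularity theory or classification theorem. It uses no other sharp Sobolev-type inequality. Its only compactness argument is that a continuous function on $\mathbb R^4$ tending to $+\infty$ has a minimum.

Balancing by Möbius maps goes back to Hersch [He]. The condition used here is due to Hang [H]. It was used in [GYZ] to treat directly the operators of order $2s$ on $S^n$ with $\frac n2+1<s<\frac n2+2$. In that range constants have positive energy, and Hölder's inequality finishes the proof. For $P$ on $S^3$ constants have negative energy, and Hölder's inequality points the wrong way.

We instead expand to second order and use the spectral gap, as in the local analysis of Bianchi and Egnell [BE] and König [K]. The key observation is that on $S^3$ this local argument is already global. A balanced function of negative energy is uniformly so close to its mean that the gap controls the entire Taylor remainder.

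## 2. Standard facts

**Spherical harmonics.** The space $\mathcal H_k$ of spherical harmonics of degree $k$ has dimension $(k+1)^2$, and $-\Delta$ acts on it by $\lambda_k=k(k+2)$. For $u=\sum_k u_k$ with $u_k\in\mathcal H_k$, we therefore have

$$
\mathcal E(u)=\sum_{k\ge0}p_k\|u_k\|_2^2,\qquad
p_k=\frac{16\lambda_k^2-8\lambda_k-15}{15}=\frac{(2k-1)(2k+1)(2k+3)(2k+5)}{15}. \tag{2}
$$

In particular, $p_0=-1$ and $p_k\ge p_2=63$ for $k\ge2$.

If $(Y_j)$ is an orthonormal basis of $\mathcal H_k$, then $\sum_jY_j^2$ is rotation invariant, so it equals its mean $(k+1)^2$. By Cauchy–Schwarz,

$$
\|Y\|_\infty\le(k+1)\|Y\|_2\qquad\text{for }Y\in\mathcal H_k. \tag{3}
$$

**Möbius transformations.** For $e\in S^3$ and $r\in\mathbb R$, let $\Phi_{re}$ be the time-$r$ flow of the vector field $\nabla(e\cdot x)$. This is a dilation in stereographic coordinates. Its inverse is $\Phi_{-re}$, and it stretches lengths by the factor

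$$
|\Phi_{re}'(x)|=\big(\cosh r+(e\cdot x)\sinh r\big)^{-1}.
$$

Every Möbius transformation of $S^3$ has the form $\Phi_a\circ R$ with $a\in\mathbb R^4$ and $R\in O(4)$. The Möbius group acts on $H^2(S^3)$ by

$$
u_\Phi=|\Phi'|^{-1/2}\,u\circ\Phi,\qquad (u_\Phi)_\Psi=u_{\Phi\circ\Psi},
$$

and

$$
N(u_\Phi)=N(u),\qquad \mathcal E(u_\Phi)=\mathcal E(u). \tag{4}
$$

The first identity is a change of variables, since the Jacobian is $|\Phi'|^3$. The second is the conformal covariance of the Paneitz operator [P]. For completeness, the appendix derives it from (2).

## 3. The proof

### Proof of Proposition 2

By homogeneity we may assume $\bar v=1$. Since $v$ is balanced, $v=1+f$ with $f=\sum_{k\ge2}f_k$ and $f_k\in\mathcal H_k$. Set

$$
t=\mathcal E(f)=\sum_{k\ge2}p_k\|f_k\|_2^2\ \ge 0,\qquad \tau=\frac67\,t .
$$

Then $\mathcal E(v)=t-1$, and

$$
\int f^2\le\frac t{63}=\frac{\tau}{54}. \tag{5}
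$$

This is the second inequality of the proposition. The first one says that $N(v)\ge1-\tau$, which is trivial if $\tau\ge1$. So assume $\tau<1$ and put $q=(1-\tau)^{-1}\ge1$. We must show that

$$
\int v^{-6}\le q^3 . \tag{6}
$$

*Step 1: a pointwise bound.* Since $k(2k+5)-(k+2)(2k-1)=2(k+1)$, we have

$$
\frac{(k+1)^2}{p_k}=T_k-T_{k+1},\qquad\text{where}\quad T_k=\frac{15\,k(k+1)}{2(2k-1)(2k+1)(2k+3)} .
$$

Hence $\sum_{k\ge2}(k+1)^2/p_k=T_2=\frac37$. By (3) and Cauchy–Schwarz,

$$
\|f\|_\infty^2\le\Big(\sum_{k\ge2}(k+1)\|f_k\|_2\Big)^2\le\frac37\,t=\frac\tau2 .
$$

Because $(1+f)^2+f^2\ge\frac12$, it follows that $v^2\ge\frac12(1-\tau)$. In other words,

$$
v^{-2}\le 2q\qquad\text{on }S^3. \tag{7}
$$

*Step 2: expansion.* Dividing the polynomial identity

$$
1-7v^6+6v^7=(v-1)^2\,(1+2v+3v^2+4v^3+5v^4+6v^5)
$$

by $v^6$ gives

$$
v^{-6}=1-6f+f^2\,\big[\,6v^{-1}+5v^{-2}+4v^{-3}+3v^{-4}+2v^{-5}+v^{-6}\,\big]. \tag{8}
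$$

By (7) and $2q\ge1$, both $v^{-(2j-1)}$ and $v^{-2j}$ are at most $(2q)^j$ for $j=1,2,3$. So the bracket in (8) is at most

$$
22q+28q^2+24q^3\ \le\ 54\,(q+q^2+q^3).
$$

Now integrate (8). Using $\int f=0$, then (5), then $\tau=1-q^{-1}$, we get

$$
\int v^{-6}\ \le\ 1+\tau\,(q+q^2+q^3)\ =\ q^3 .
$$

This is (6). ∎

### Proof of Theorem 1

Let $u\in H^2(S^3)$ be positive. The function $m(a)=\int u_{\Phi_a}$ is continuous on $\mathbb R^4$. For $r\ge0$, integrating only over the hemisphere $e\cdot x\ge0$ gives

$$
m(re)\ge\tfrac12\,(\min u)\sqrt{\cosh r}.
$$

Thus $m$ tends to $+\infty$ at infinity and attains its minimum at some $a\in\mathbb R^4$. Let $v=u_{\Phi_a}$.

Orthogonal maps preserve integrals, so $v$ has the smallest integral among all Möbius transforms of $u$. In particular, for each $e\in S^3$ the function

$$
r\longmapsto\int v_{\Phi_{re}}=\int v\,|\Phi_{-re}'|^{7/2}=\int v(x)\,\big(\cosh r-(e\cdot x)\sinh r\big)^{-7/2}
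$$

has a minimum at $r=0$. The first equality here is a change of variables. The derivative at $r=0$ is $\frac72\int(e\cdot x)\,v$, so $v$ is balanced.

By (4) and Proposition 2,

$$
\mathcal E(u)+N(u)=\mathcal E(v)+N(v)\ \ge\ 9\int(v-\bar v)^2\ \ge\ 0 .
$$

This proves (1).

If equality holds, then $v$ is constant, so $u$ is a Möbius transform of a positive constant. Conversely, every such function gives equality, by (4) and $\mathcal E(1)+N(1)=0$. These functions are the positive multiples of $(\cosh r+(e\cdot x)\sinh r)^{1/2}$, which are exactly the functions listed in the theorem. ∎

## 4. Remarks

**The perturbed problem.** Jensen's inequality gives $\int u^2\ge N(u)$, with equality only for constants. Hence, for every $\varepsilon>0$,

$$
\mathcal E(u)+\tfrac{16}{15}\,\varepsilon\int u^2\ \ge\ \big(\tfrac{16}{15}\,\varepsilon-1\big)N(u),
$$

with equality only for constants. This recovers the result of [HY2] that the minimizers of the functional associated with $P+\varepsilon$ are exactly the positive constants.

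**Stability.** König [K] proved by compactness that

$$
\mathcal E(u)+N(u)\ \ge\ c\,\inf\big\{\mathcal E(u_\Phi-\overline{u_\Phi}):\ u_\Phi\text{ is balanced}\big\}
$$

for some unspecified $c>0$. He also showed that the best constant is less than $\frac89$. Proposition 2 shows that $c=\frac17$ is admissible. We do not claim that this value is optimal.

**Scope.** The proof uses the numbers $63$ and $\frac37$, which are specific to the Paneitz operator on $S^3$. We make no claim about the other dimensions and orders treated in [H, FKT, GYZ].

## Appendix. Möbius invariance of $\mathcal E$

Invariance under $O(4)$ is clear, and $w\mapsto w_\Phi$ is bounded on $H^2$. So it suffices to show that, for smooth $w$, the energy of $w_r=w_{\Phi_{re}}$ does not depend on $r$.

Put $\ell(x)=e\cdot x$. The group law gives $\partial_rw_r=Dw_r$, where

$$
Dw=\langle\nabla\ell,\nabla w\rangle+\tfrac12\ell w=\tfrac12\big(\Delta(\ell w)-\ell\,\Delta w+4\ell w\big).
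$$

The second equality uses $\Delta\ell=-3\ell$. Thus, for $Y\in\mathcal H_k$ and $Z\in\mathcal H_j$,

$$
\int(DY)\,Z=\tfrac12(\lambda_k-\lambda_j+4)\int\ell\,YZ .
$$

By degree and parity, the last integral vanishes unless $|j-k|=1$. Write $\mathcal E(\cdot,\cdot)$ for the symmetric bilinear form of $\mathcal E$. For $j=k+1$ we have $\lambda_j-\lambda_k=2k+3$, so by (2),

$$
\mathcal E(DY,Z)+\mathcal E(Y,DZ)=\tfrac12\big[(2k+7)\,p_k-(2k-1)\,p_{k+1}\big]\int\ell\,YZ=0 .
$$

Hence $\mathcal E(Dw,w)=0$ for finite sums of spherical harmonics. By density in $H^3$, the same holds for all smooth $w$. Therefore $\frac{d}{dr}\mathcal E(w_r)=2\,\mathcal E(Dw_r,w_r)=0$. ∎

## References

[BE] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[DZ] J. Dou and M. Zhu, *Reversed Hardy–Littlewood–Sobolev inequality*, Int. Math. Res. Not. 2015, no. 19, 9696–9726.

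[FKT] R. L. Frank, T. König and H. Tang, *Reverse conformally invariant Sobolev inequalities on the sphere*, J. Funct. Anal. 282 (2022); arXiv:2105.05141.

[GYZ] R. Gong, Q. Yang and S. Zhang, *A simple proof of reverse Sobolev inequalities on the sphere and Sobolev trace inequalities on the unit ball*, arXiv:2503.20350.

[H] F. Hang, *On the higher order conformal covariant operators on the sphere*, Commun. Contemp. Math. 9 (2007), 279–299; arXiv:math/0611894.

[HY1] F. Hang and P. C. Yang, *The Sobolev inequality for Paneitz operator on three manifolds*, Calc. Var. Partial Differential Equations 21 (2004), 57–83.

[HY2] F. Hang and P. C. Yang, *A perturbation approach for Paneitz energy on standard three sphere*, Int. Math. Res. Not. 2020, no. 11, 3295–3317; arXiv:1802.09692.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris Sér. A-B 270 (1970), A1645–A1648.

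[HN] A. Hyder and Q. A. Ngô, *On the Hang–Yang conjecture for GJMS equations on $\mathbb S^n$*, arXiv:2307.05401.

[K] T. König, *Stability inequalities with explicit constants for a family of reverse Sobolev inequalities on the sphere*, arXiv:2504.19939.

[L] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004), 153–180.

[P] S. M. Paneitz, *A quartic conformally covariant differential operator for arbitrary pseudo-Riemannian manifolds (summary)*, SIGMA 4 (2008), Paper 036.

[YZ] P. Yang and M. Zhu, *On the Paneitz energy on standard three sphere*, ESAIM Control Optim. Calc. Var. 10 (2004), 211–223.

[Z] S. Zhang, *A Liouville type theorem of the linearly perturbed Paneitz equation on $S^3$*, arXiv:2104.03060.
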